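\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Bh}{\mathcal{B}}
\newcommand{\tensor}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\fpmod}{\text{-}\mathrm{mod}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

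\title{Tensor products of subquotients and Nori motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Barbieri-Viale, Huber and Prest that Freyd's abelian category of an additive tensor category has a universal right exact tensor structure. The product is defined by the usual formula for subquotients, and its constraints are inherited from the given category.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Nori defined effective motives as the universal abelian category through which singular cohomology, viewed as a representation of a quiver, factors. He obtained their tensor product from a bialgebra, see \cite{HMS}. This method needs a representation with values in modules over a ring. Barbieri-Viale, Huber and Prest \cite{BHP} removed the restriction by working with Freyd's free abelian category $\Ab(C)$. Their main theorem has two parts:
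\begin{enumerate}
\item The tensor product of an additive tensor category $C$ extends to a right exact one on $\Ab(C)$, for which kernels of morphisms of $C$ are flat.
\item The extension is universal for tensor functors $M:C\to\Ah$ whose values lie in a subcategory of flat objects closed under kernels.
\end{enumerate}
Tensor structures on Nori's categories are then obtained by passing to a Serre quotient $\Ah(M)$.

The proof in \cite{BHP} rests on an extension theorem for functors of $n$ variables and their transformations. One extends first to kernels and then to cokernels, using chosen resolutions. The case $n=2$ gives the product, $n=3$ the associativity constraint and $n=4$ the pentagon. Bies and Posur \cite{BP} isolate a single stage of this process as a multilinear universal property of categories of finitely presented functors, which can be iterated. Each stage is a restriction of Day convolution \cite{Day}, so the constraints may also be taken from Day's theorem, as in \cite{W}. Lifting problems for $\Ah(M)$ are studied systematically by Terenzi \cite{T}.

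In this note we show that no multilinear extension theorem and no convolution is needed. Every object of $\Ab(C)$ is a subquotient $P/N$ of an object of $C$, in such a way that every morphism is induced by a morphism of $C$. Subobjects $U\subset a$ and $V\subset b$ have an explicit product $UV\subset a\tensor b$. As for vector spaces, we put
\[ P/N\tensor Q/R=PQ/(NQ+PR).\]
Associativity is now an equality of subobjects. The constraints are those of $C$, so their axioms hold from the start. A single application of Freyd's universal property in \emph{one} variable (Lemma~\ref{lem:key}) shows that the product is well defined, that it is right exact and that kernels are flat. The same formula computes tensor products in the target $\Ah$, and this gives the universal property.

The two parts of the main theorem are Theorem~\ref{thm:tensor} and Theorem~\ref{thm:univ} with Corollary~\ref{cor:flat}. They contain \cite[Propositions~1.8 and 1.10]{BHP}; in fact we replace the flatness hypothesis by a condition which is necessary and sufficient. We deduce the results on $\Ah(M)$ at the end of Section~\ref{sec:freyd} and those on quivers, with or without signs, in Section~\ref{sec:quiver}. Section~\ref{sec:nori} recalls the application to motives. No result of \cite{BHP} is used. Its variant for triangulated categories is not discussed here.

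Several ingredients are known. The description of $\Ab(C)$ by subquotients is a form of Adelman's construction \cite{Ad} and of the category of pp-pairs, see \cite{Pexact}. Our formula for the product of two kernels is the one in \cite{BHP}. The product $UV$ corresponds to a recipe for pp formulas considered by Prest \cite[\S 13.4]{Pmulti}. He starts from the tensor structure on the free abelian category and notes that the recipe computes it for quantifier-free formulas, i.e., for kernels. Our contribution is to use this product to construct the tensor structure and prove its properties.

\subsection*{Notation}
All categories are small relative to some universe. A \emph{tensor category} is a monoidal category, not necessarily strict or symmetric. If it is additive, $\tensor$ is required to be biadditive. In an \emph{abelian tensor category} we also require $\tensor$ to be right exact in each variable. Tensor functors are additive and strong monoidal.

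An object $X$ of an abelian tensor category is \emph{flat} if $X\tensor-$ and $-\tensor X$ are exact. As in \cite{BHP}, a \emph{$\flat$-subcategory} is a strictly full additive subcategory which consists of flat objects and is closed under kernels. We write $w(U)$ for the image of a subobject $U$ under a morphism $w$, and $C\fpmod$ for the finitely presented additive functors from $C$ to abelian groups.

\section{Freyd's category as a tensor category}\label{sec:freyd}

Let $C$ be an additive category. We rely on the following classical result, in which tensor products play no role. See \cite[Theorem~4.1]{Freyd}, \cite[Theorem~1.14]{Ad} and \cite[Chap.~4]{P}; natural transformations are treated in detail in \cite{St}.

\begin{thm}[Freyd, Adelman]\label{thm:freyd}
The category $\Ab(C)=(C\fpmod)\fpmod$ is abelian and contains $C$ as a full subcategory via $a\mapsto((a,-),-)$. For every abelian category $\Ah$, restriction is an equivalence from the category of exact functors $\Ab(C)\to\Ah$ to that of additive functors $C\to\Ah$.
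\end{thm}

We write $\Mt$ for the exact extension of $M:C\to\Ah$ and identify $\Mt|_C$ with $M$. The letters $a,b,c$ denote objects of $C$. Their subobjects are always taken in $\Ab(C)$.

\begin{defn}
A subobject $P\subset a$ is \emph{basic} if it is the kernel of a morphism $a\to a'$ of $C$. Let $\Ab(C)^\flat$ be the full subcategory of objects isomorphic to basic subobjects.
\end{defn}

\begin{lemma}\label{lem:basic}
Basic subobjects are projective, and every object of $\Ab(C)$ is a quotient of one. If $P\subset a$ is basic, then every morphism $P\to b$ extends to $a$.
\end{lemma}
\begin{proof}
The kernel of $f:a\to a'$ is $(K,-)$, where $K$ is the cokernel of $(a',-)\to(a,-)$. So $\Ab(C)^\flat$ consists of the representable functors on $C\fpmod$, whence the first assertion. By Yoneda's lemma a morphism $(K,-)\to b$ is an element of $K(b)$, and this group is a quotient of $(a,b)$.
\end{proof}

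In particular, a morphism $\Ker f\to\Ker g$ between basic subobjects is the restriction of a morphism $w$ of $C$, and its kernel $\Ker(f,w)$ is again basic. Thus $\Ab(C)^\flat$ is the closure of $C$ under kernels, which is its definition in \cite{BHP}.

\begin{defn}
A \emph{flag} is a triple $X=(a,P,N)$ with $N\subset P\subset a$ and $P$ basic. A morphism $(a,P,N)\to(b,Q,R)$ is a morphism $w:a\to b$ of $C$ with $w(P)\subset Q$ and $w(N)\subset R$. Flags form an additive category $\Fl(C)$, with an additive functor
\[ H:\Fl(C)\to\Ab(C),\qquad (a,P,N)\mapsto P/N.\]
\end{defn}

\begin{lemma}\label{lem:full}
The functor $H$ is full and essentially surjective.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:basic}. Every object is of the form $P/N$. A morphism $P/N\to Q/R$ lifts to $P\to Q$, and the lift extends to $a\to b$. This is a morphism of flags inducing the given one.
\end{proof}

\subsection*{Products of subobjects}
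From now on $C$ is an additive tensor category. A \emph{presentation} of a subobject $U\subset a$ is a pair $(u,f)$ of morphisms $u:a_1\to a$ and $f:a_1\to a_2$ of $C$ with $U=u(\Ker f)$. Every subobject has one, by Lemma~\ref{lem:basic}.

\begin{defn}
For $U\subset a$ and $V\subset b$ with presentations $(u,f)$ and $(v,g)$, put
\[ UV=(u\tensor v)\big(\Ker(f\tensor 1)\cap\Ker(1\tensor g)\big)\subset a\tensor b.\]
\end{defn}

In other words, $UV$ is presented by $\big(u\tensor v,(f\tensor1,1\tensor g)\big)$. There is a second description. For $g:b_1\to b_2$ in $C$, let
\[ E_g:\Ab(C)\to\Ab(C)\]
be the exact extension of $c\mapsto\Ker(1_c\tensor g)$. For $U\subset a$ we have $E_g(U)\subset E_g(a)\subset a\tensor b_1$. Exactness gives
\[ E_g(\Ker f)=\Ker(f\tensor1)\cap\Ker(1\tensor g),\qquad E_g(U)=(u\tensor1)\big(E_g(\Ker f)\big).\]
Therefore
\begin{equation}\label{eq:E}
UV=(1\tensor v)\big(E_g(U)\big).
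\end{equation}

\begin{lemma}\label{lem:product}
The product $UV$ depends only on $U$ and $V$, and it is basic if both are. Moreover:
\begin{enumerate}
\item It preserves finite sums, and hence inclusions, in each factor. For morphisms $w,z$ of $C$ we have $w(U)\,z(V)=(w\tensor z)(UV)$.
\item The constraints of $C$ identify $(UV)W$ with $U(VW)$, and both $\unit U$ and $U\unit$ with $U$. A symmetry of $C$ identifies $UV$ with $VU$.
\end{enumerate}
\end{lemma}
\begin{proof}
The right side of \eqref{eq:E} does not involve the presentation of $U$, and it preserves finite sums in $U$. Exchanging left and right gives the same for $V$.

The other claims are read off from presentations. Basic subobjects are those presented by some $(1,f)$, and $w(U)$ is presented by $(wu,f)$. If $W$ is presented by $(t,h)$, then both triple products are the image under $u\tensor v\tensor t$ of
\[ \Ker(f\tensor1\tensor1)\cap\Ker(1\tensor g\tensor1)\cap\Ker(1\tensor1\tensor h),\]
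with the respective bracketing. The associativity constraint matches them because it is natural. The same reasoning applies to a symmetry, and to the unit constraints if we present $\unit\subset\unit$ by $(1,0)$.
\end{proof}

\subsection*{The tensor product}
For flags $X=(a,P,N)$ and $Y=(b,Q,R)$ we define
\[ X\tensor Y=(a\tensor b,\;PQ,\;NQ+PR).\]

\begin{lemma}\label{lem:flags}
With the product of morphisms and the constraints of $C$, this makes $\Fl(C)$ an additive tensor category with unit $(\unit,\unit,0)$. It is symmetric if $C$ is, and $a\mapsto(a,a,0)$ is a strict tensor functor.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:product}~(1), the product in $C$ of two morphisms of flags is a morphism of flags. For a third flag $(c,S,T)$, either triple product is
\[ (a\tensor b\tensor c,\;PQS,\;NQS+PRS+PQT)\]
with the respective bracketing. So the associativity constraint of $C$ is an isomorphism of flags by Lemma~\ref{lem:product}~(2), as are the other constraints. Their naturality and all axioms are equations between morphisms of $C$, where they hold. Finally, $ab=a\tensor b$ by definition.
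\end{proof}

\begin{lemma}\label{lem:key}
For every flag $Y=(b,Q,R)$ there is a right exact functor $F_Y:\Ab(C)\to\Ab(C)$, exact if $R=0$, such that
\[ H(X\tensor Y)\cong F_Y(HX)\]
naturally in the flag $X$. The analogous statement holds for $H(Y\tensor X)$.
\end{lemma}
\begin{proof}
Write $Q=\Ker g$ and let $(v,h)$ present $R$. For every $U\subset a$, formula \eqref{eq:E} gives
\[ (1\tensor v)\big(E_h(U)\big)=UR\subset UQ=E_g(U).\]
The case $U=a$ shows that $1\tensor v$ defines a transformation $E_h|_C\to E_g|_C$. By Theorem~\ref{thm:freyd} it extends to $\theta:E_h\to E_g$. Put $F_Y=\Coker\theta$. This functor is right exact because cokernels commute with cokernels. If $R=0$ we take $v=0$, and $F_Y=E_g$ is exact.

Let $X=(a,P,N)$. Then $E_g(P/N)=PQ/NQ$. By naturality $\theta_P$ is the restriction of $1\tensor v$, so its image is $PR$. As $E_h(P)\to E_h(P/N)$ is an epimorphism, the image of $\theta_{P/N}$ is $(NQ+PR)/NQ$. Hence
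\[ F_Y(P/N)=PQ/(NQ+PR)=H(X\tensor Y).\]
A morphism of flags $w$ acts on both sides by the map which $w\tensor1$ induces on this quotient of $PQ$. For $H(Y\tensor X)$, exchange left and right.
\end{proof}

\begin{thm}\label{thm:tensor}
Let $C$ be an additive tensor category. Then $\Ab(C)$ has a right exact tensor structure for which $H$ and the inclusion $C\to\Ab(C)$ are tensor functors and $\Ab(C)^\flat$ is a $\flat$-subcategory. If $C$ is symmetric, so are $\Ab(C)$ and both functors.
\end{thm}
\begin{proof}
Let $I$ be the ideal of morphisms $w$ of $\Fl(C)$ with $Hw=0$. By Lemma~\ref{lem:key}, $w\in I$ implies $w\tensor1\in I$ and $1\tensor w\in I$. So the tensor structure passes to $\Fl(C)/I$, which is equivalent to $\Ab(C)$ by Lemma~\ref{lem:full}. The functor $-\tensor HY$ is isomorphic to $F_Y$. Thus it is right exact, and it is exact for $Y=(b,Q,0)$. The same holds for $HY\tensor-$.
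\end{proof}

\subsection*{Tensor functors}
Let $\Ah$ be an abelian tensor category and $M:C\to\Ah$ a tensor functor, with structure isomorphisms $\mu:Ma\tensor Mb\to M(a\tensor b)$.

\begin{defn}
We call $M$ \emph{admissible} if, for all morphisms $f,g$ of $C$, the natural map
\[ \Ker Mf\tensor\Ker Mg\to\Ker(Mf\tensor1)\cap\Ker(1\tensor Mg)\]
is an isomorphism.
\end{defn}

This is the identity which \cite{BHP} derives from flatness. It turns out to be the only obstruction.

\begin{thm}[Universal property]\label{thm:univ}
Let $C$, $\Ah$ and $M$ be as above.
\begin{enumerate}
\item The tensor structure of $M$ extends to $\Mt$ if and only if $M$ is admissible. The extension is unique, and it is symmetric if $M$ is.
\item A natural transformation between exact tensor functors $\Ab(C)\to\Ah$ is a tensor transformation if its restriction to $C$ is one.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\Mt$ is exact, admissibility says that $\mu$ induces an isomorphism
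\begin{equation}\label{eq:mu}
\Mt P\tensor\Mt Q\to\Mt(PQ)
\end{equation}
for all basic $P\subset a$ and $Q\subset b$. This is necessary, because $P\tensor Q\to a\tensor b$ is the inclusion of $PQ$.

Assume that it holds. For arbitrary $U\subset a$ and $V\subset b$, the image of $\Mt U\tensor\Mt V$ in $M(a\tensor b)$ is then $\Mt(UV)$. Indeed, write $U=u(P')$ and $V=v(Q')$ with $P',Q'$ basic. Then $\Mt P'\tensor\Mt Q'$ maps onto $\Mt U\tensor\Mt V$, and by naturality of $\mu$ its image in $M(a\tensor b)$ is $M(u\tensor v)(\Mt(P'Q'))=\Mt(UV)$.

Now take flags $(a,P,N)$ and $(b,Q,R)$. By right exactness, the object $\Mt(P/N)\tensor\Mt(Q/R)$ is the quotient of $\Mt P\tensor\Mt Q$ by the sum of the images of $\Mt N\tensor\Mt Q$ and $\Mt P\tensor\Mt R$. We have just seen that \eqref{eq:mu} carries this sum onto $\Mt(NQ+PR)$. Hence $\mu$ induces an isomorphism
\[ \widetilde\mu:\Mt(P/N)\tensor\Mt(Q/R)\to\Mt(P/N\tensor Q/R).\]
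It is natural for morphisms of flags because $\mu$ is natural. By Lemma~\ref{lem:full} it is natural on $\Ab(C)$.

It remains to check uniqueness of $\widetilde\mu$, its compatibility with the constraints, and (2). Each of these asserts the equality of two natural transformations
\[ GX_1\tensor\dots\tensor GX_n\to G'(X_1\tensor\dots\tensor X_n)\]
which agree when all $X_i$ lie in $C$. Here $G,G'$ are exact, and the factors may be ordered and bracketed in any way. The two transformations agree on basic subobjects $P_i\subset a_i$, because $G'(P_1\cdots P_n)\to G'(a_1\tensor\dots\tensor a_n)$ is a monomorphism. They then agree on all quotients of the $P_i$, because the source preserves epimorphisms.
\end{proof}

\begin{cor}\label{cor:flat}
Let $\Ah^\flat\subset\Ah$ be a $\flat$-subcategory. Every tensor functor $M:C\to\Ah$ with values in $\Ah^\flat$ is admissible. Restriction is an equivalence from the category of exact tensor functors $\Ab(C)\to\Ah$ sending $\Ab(C)^\flat$ into $\Ah^\flat$ to the category of such $M$.
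\end{cor}
\begin{proof}
Let $f:a\to a'$ and $g:b\to b'$ be in $C$. Then $K=\Ker Mg$ lies in $\Ah^\flat$; in particular $\Mt$ sends $\Ab(C)^\flat$ into $\Ah^\flat$. As $Ma$ and $Ma'$ are flat, $\Ker(1\tensor Mg)=Ma\tensor K$ and $Ma'\tensor K\subset Ma'\tensor Mb$. So
\[ \Ker(Mf\tensor1)\cap\Ker(1\tensor Mg)=\Ker(Ma\tensor K\to Ma'\tensor K).\]
This is $\Ker Mf\tensor K$ because $K$ is flat. Now apply Theorems~\ref{thm:freyd} and~\ref{thm:univ}.
\end{proof}

\begin{rem}
The corollary applies to the inclusion $C\to\Ab(C)$, for any right exact tensor structure on the target which extends that of $C$ and makes the objects of $\Ab(C)^\flat$ flat. It turns the identity of $\Ab(C)$ into a tensor equivalence. So such a structure is unique, and ours is the one of \cite{BHP}.
\end{rem}

\begin{ex}
Let $C$ be the category of free $\Z/4$-modules of finite rank. Let $P$ and $N$ be the kernel and image of $2:\unit\to\unit$ in $\Ab(C)$. Then $PP=P$ and $NP=PN=2(P)=0$, so $P/N\tensor P/N\cong P$. For the inclusion $M$ of $C$ into all finite $\Z/4$-modules we have $\Mt(P/N)=0$ and $\Mt P=\Z/2$. Hence $\Mt$ is not a tensor functor. This recovers the computation of \cite[Example~1.12]{BHP}.
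\end{ex}

\subsection*{Passing to the Serre quotient}
For an additive functor $M:C\to\Ah$, let $\Ah(M)=\Ab(C)/\Ker\Mt$, as in \cite{BVP}. Then $\Mt$ factors as
\[ \Ab(C)\xrightarrow{\;q\;}\Ah(M)\xrightarrow{\;\Mb\;}\Ah.\]
The functor $\Mb$ is faithful and exact, so it reflects isomorphisms and exact sequences. The functor $q$ is the identity on objects, and every morphism of $\Ah(M)$ is a composite of morphisms $q(w)$ and inverses of such, see \cite[III.1]{Gab}.

If $M\cong\psi L$ with $L:C\to\Bh$ additive and $\psi:\Bh\to\Ah$ faithful and exact, then $\Mt\cong\psi\widetilde L$. Thus $\Ker\widetilde L=\Ker\Mt$, and $\widetilde L$ factors through $\Ah(M)$. This shows that $\Ah(M)$ is initial among such factorisations of $M$.

The next statement is an instance of monoidal localisation, cf.~\cite{Dayloc}.

\begin{prop}\label{prop:quot}
Let $M:C\to\Ah$ be an admissible tensor functor, for example one with values in a $\flat$-subcategory.
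\begin{enumerate}
\item There is a unique tensor structure on $\Ah(M)$ for which $q$ is a strict tensor functor. It is right exact, and $\Mb$ is a tensor functor.
\item If $C$, $\Ah$ and $M$ are symmetric, so are $\Ah(M)$ and $\Mb$.
\item If $C$ is rigid and $\tensor$ is exact on $\Ah$, then $\Ah(M)$ is rigid, with exact tensor product and exact internal $\Hom$.
\end{enumerate}
\end{prop}
\begin{proof}
Use $\widetilde\mu$ to identify $\Mb(X\tensor Y)$ with $\Mb X\tensor\Mb Y$. For morphisms $s,t$ of $\Ah(M)$ we claim that there is a morphism $s\tensor t$ with $\Mb(s\tensor t)=\Mb s\tensor\Mb t$; it is unique by faithfulness. By composition we may assume that one of them, say $t$, is an identity, and that $s=q(w)^{\pm1}$. Then $q(w\tensor1)^{\pm1}$ will do. The inverse exists when required, because $\Mb$ reflects isomorphisms.

As constraints we take the images under $q$ of those of $\Ab(C)$. Functoriality, biadditivity, naturality, the axioms and right exactness can all be checked after applying $\Mb$, where they hold. The structure is unique because the $q(w)^{\pm1}$ generate all morphisms. This proves (1) and (2).

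For (3) we follow Barbieri-Viale and Kahn \cite{BVK}. Exactness of $\tensor$ is reflected by $\Mb$. Let $s:X\to Y$ be a morphism between dualisable objects, $Z=\Coker s$ and $Z'=\Ker s^\vee$. Taking kernels in the duality isomorphisms for $Y$ and $X$ gives
\[ \Hom(U\tensor Z,V)\cong\Hom(U,V\tensor Z'),\]
naturally in $U,V$ and compatibly with tensoring on the left. So $Z'$ is dual to $Z$. Duals on the other side are obtained in the same way, and kernels are treated in the opposite category. The objects coming from $C$ are dualisable, and every object is a cokernel of a morphism between basic subobjects. Hence $\Ah(M)$ is rigid. The internal $\Hom$, given by $V\tensor Z^\vee$, is exact because duality is an anti-equivalence.
\end{proof}

If $M$ has values in a $\flat$-subcategory $\Ah^\flat$, then the preimage of $\Ah^\flat$ under $\Mb$ is a $\flat$-subcategory containing $q(C)$. So $C\to\Ah(M)$ is a functor of the same kind as $M$. It is characterised by the case $\phi=\id$ of the following statement, which contains \cite[Proposition~1.14 and Corollary~1.15]{BHP}.

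\begin{prop}[Universal property]\label{prop:univ}
Let $M:C\to\Ah$ and $L:C\to\Bh$ be admissible tensor functors. Let $\phi:\Ah\to\Bh'$ and $\psi:\Bh\to\Bh'$ be faithful exact functors to an abelian category, and $\eta:\psi L\to\phi M$ an isomorphism.

Then $L$ extends to a faithful exact tensor functor $\Phi:\Ah(M)\to\Bh$, uniquely up to a unique isomorphism of extensions, and $\eta$ extends uniquely to an isomorphism $\psi\Phi\to\phi\Mb$. If $\Bh'$ is an abelian tensor category and $\phi,\psi,\eta$ respect the tensor structures, then so does this isomorphism. If $M$ and $L$ are symmetric, so is $\Phi$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:freyd}, $\eta$ extends uniquely to $\psi\widetilde L\cong\phi\Mt$. So $\Ker\widetilde L=\Ker\Mt$, and $\Ah(M)=\Ah(L)$ as tensor categories by Proposition~\ref{prop:quot}~(1). Take $\Phi=\overline L$. Natural transformations between functors on $\Ah(M)$ are the same as those between their composites with $q$. Hence the remaining claims follow from Theorems~\ref{thm:freyd} and~\ref{thm:univ}.
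\end{proof}

\section{Representations of \texorpdfstring{$\tensor$}{tensor}-quivers}\label{sec:quiver}

A $\tensor$-quiver is a presentation of a symmetric tensor category by generators and relations, so the results for quivers are special cases of those above. We follow the sign conventions of \cite[\S 8.1]{HMS} and \cite[\S 2]{BHP}. The ungraded case is the one in which all degrees are zero.

The data of a \emph{graded $\tensor$-quiver} are:
\begin{enumerate}
\item a quiver $D$ whose vertices have degrees $|v|\in\Z/2$, a vertex $\unit$ of degree $0$, and a product of vertices with $|v\tensor w|=|v|+|w|$;
\item for each edge $\gamma:v\to v'$ and vertex $w$, edges $\gamma\tensor\id_w:v\tensor w\to v'\tensor w$ and $\id_w\tensor\gamma:w\tensor v\to w\tensor v'$;
\item edges $\id_v:v\to v$ and $\alpha:v\tensor w\to w\tensor v$, and pairs of opposite edges
\[ \beta,\beta':v\tensor(w\tensor x)\rightleftarrows(v\tensor w)\tensor x,\qquad u,u':v\rightleftarrows\unit\tensor v.\]
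\end{enumerate}
Write $|\gamma|=|v'|-|v|$. In the $\Z$-linear path category $\Z D$ put
\[ \gamma\tensor1_w=(-1)^{|\gamma||w|}\gamma\tensor\id_w,\qquad 1_w\tensor\gamma=\id_w\tensor\gamma,\qquad \sigma=(-1)^{|v||w|}\alpha.\]
The first two rules define endofunctors $-\tensor w$ and $w\tensor-$ of $\Z D$. In this notation the relations contain no further signs. They say that the $\id_v$ are identities; that $(\gamma\tensor1)(1\tensor\delta)=(1\tensor\delta)(\gamma\tensor1)$ for all edges $\gamma,\delta$; that $\sigma,\beta,u$ are natural with respect to edges and have inverses $\sigma,\beta',u'$; and that the pentagon, hexagon and unit axioms hold.

\begin{defn}
Let $J$ be the smallest ideal of $\Z D$ which contains these relations and is stable under all $-\tensor w$ and $w\tensor-$. Let $C_D$ be the additive hull of $\Z D/J$, and put $\Ab(D)^\tensor=\Ab(C_D)$.
\end{defn}

\begin{defn}
A \emph{graded $\tensor$-representation} of $D$ in an additive symmetric tensor category $\Ah$ is a representation $T:D\to\Ah$ with isomorphisms $\unit\cong T\unit$ and $Tv\tensor Tw\cong T(v\tensor w)$, subject to the following condition. Under these isomorphisms, $T$ sends $\gamma\tensor1$ and $1\tensor\gamma$ to $T\gamma\tensor1$ and $1\tensor T\gamma$, and it sends $\id,\sigma,\beta,\beta',u,u'$ to the corresponding structure maps of $\Ah$.
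\end{defn}

\begin{rem}
The unit axiom and the stability of $J$ are not listed explicitly in \cite[Definition~2.1]{BHP}. Both are respected by every graded $\tensor$-representation, so including them excludes none. If $D$ comes with further relations, we add them to $J$ and require $T$ to satisfy them.
\end{rem}

\begin{lemma}\label{lem:quiver}
The category $C_D$ is an additive symmetric tensor category. Graded $\tensor$-representations $D\to\Ah$ correspond to symmetric tensor functors $C_D\to\Ah$.
\end{lemma}
\begin{proof}
The interchange law and naturality pass from edges to linear combinations of paths. The other axioms have been imposed. Given $T$, its linear extension to $\Z D$ intertwines $-\tensor w$ with $-\tensor Tw$, and likewise on the left. So its kernel is stable under these endofunctors. The kernel contains the relations, as they hold in $\Ah$. Hence $T$ induces a symmetric tensor functor on $\Z D/J$ and on its additive hull. The converse is given by restriction.
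\end{proof}

Recall from \cite{BVP} that Nori's category of a representation $T:D\to\Ah$ is $\Ah(T)=\Ah(M_0)$, where $M_0$ is the extension of $T$ to the additive hull $\Z D^+$ of $\Z D$. We now obtain \cite[Theorems~2.9, 2.10, 2.19 and 2.20]{BHP}.

\begin{thm}\label{thm:quiver}
Let $D$ be a graded $\tensor$-quiver. Consider graded $\tensor$-representations of $D$ in symmetric abelian tensor categories which take values in a $\flat$-subcategory.
\begin{enumerate}
\item The map $D\to\Ab(D)^\tensor$ is such a representation. Any other one, $T:D\to\Ah$, extends to an exact symmetric tensor functor $\Ab(D)^\tensor\to\Ah$, uniquely up to a unique isomorphism of extensions.
\item The category $\Ah(T)$ has a right exact symmetric tensor structure for which $D\to\Ah(T)$ is such a representation and $\Ah(T)\to\Ah$ is a symmetric tensor functor. It has the universal property of Proposition~\ref{prop:univ}, with such representations in place of $M$ and $L$.
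\end{enumerate}
\end{thm}
\begin{proof}
Let $M:C_D\to\Ah$ correspond to $T$ under Lemma~\ref{lem:quiver}. It takes values in the given $\flat$-subcategory, which is additive. So (1) is Theorem~\ref{thm:tensor}, Theorem~\ref{thm:univ} and Corollary~\ref{cor:flat} for $C_D$.

Part (2) follows from Propositions~\ref{prop:quot} and~\ref{prop:univ} once we know that $\Ah(M_0)\simeq\Ah(M)$. If $M_0\cong\psi L_0$ with $\psi$ faithful and exact, then $L_0$ kills $J$ because $M_0$ does. Thus $M_0$ and $M$ have the same factorisations through faithful exact functors, and hence the same initial one.
\end{proof}

\section{Effective Nori motives}\label{sec:nori}

Let $k$ be a subfield of $\mathbb{C}$. Effective Nori motives over $k$ form the category $\Ah(H_B)$. Here $H_B$ is the representation of Nori's quiver which sends $(X,Y,n)$, for a variety $X$ and a closed subvariety $Y$, to $H^n(X(\mathbb{C}),Y(\mathbb{C});\Z)$. A vertex is \emph{good} if the cohomology of the pair is free and concentrated in degree $n$.

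The geometric input is the same as in \cite{BHP}, and we quote it. The good vertices span a graded $\tensor$-quiver, with degree $n\bmod 2$ and product
\[ (X,Y,n)\tensor(X',Y',n')=(X\times X',\;X\times Y'\cup Y\times X',\;n+n').\]
The K\"unneth isomorphisms make the restriction $H_B^{\mathrm{good}}$ of $H_B$ a graded $\tensor$-representation \cite[Proposition~9.3.1]{HMS}. By Nori's Basic Lemma, the functor $\Ah(H_B^{\mathrm{good}})\to\Ah(H_B)$ is an equivalence \cite[Theorem~9.2.22]{HMS}.

\begin{cor}[Nori]
Effective Nori motives have a right exact symmetric tensor product which extends the product of good vertices and makes the Betti realisation a tensor functor.
\end{cor}
\begin{proof}
Among finitely generated abelian groups, the free ones form a $\flat$-subcategory. Apply Theorem~\ref{thm:quiver} to $H_B^{\mathrm{good}}$.
\end{proof}

\end{document}
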